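\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gpd}{Gpd}

\title{Multiple Lie algebroids and their integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

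\begin{abstract}
Voronov characterized Mackenzie's double Lie algebroids by a pair of commuting homological vector fields. We extend this characterization to $n$-fold vector bundles and show that it is also the exact condition for local integrability. Namely, $n$ Lie algebroid structures satisfy the bialgebroid conditions on the duals if and only if their homological fields commute, and if and only if they come from a local $n$-fold Lie groupoid. Differentiation is an equivalence of categories. The word `local' cannot be removed. We construct a double Lie algebroid over a point that comes from no double Lie groupoid, and a source-connected $LA$-groupoid that is not integrable although its Lie algebroids are.
\end{abstract}

\maketitle

\section*{Introduction}

Mackenzie found double Lie algebroids by differentiating double Lie groupoids twice \cite{M1,M2}, and then axiomatized them by means of duality and Lie bialgebroids \cite{M3}. Voronov \cite[Theorem 1]{V} proved that the axioms amount to the commutativity of two homological vector fields. He took $n$ commuting fields as the definition of an $n$-fold Lie algebroid, and expected an equivalent description by duals and bialgebroids \cite[\S6.2]{V}. Further descriptions of the double case were later given by Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} and by Meinrenken and Pike \cite{MP}. Grabowski and Rotkiewicz \cite{GR} developed the duality and the cotangent doubles of $n$-fold structures.

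These results compare infinitesimal conditions with each other. They do not say whether the conditions capture \emph{all} the infinitesimal properties of double groupoids. This is the question of local integrability, mentioned already in the introduction to \cite{M2}. Bursztyn, Cabrera and del Hoyo \cite{BCH} made the first of the two integration steps: a double Lie algebroid with an integrable top algebroid comes from an $LA$-groupoid, i.e., a groupoid in the category of Lie algebroids. The second step was studied by Stefanini \cite{St}, and is known in special cases, beginning with Lu and Weinstein \cite{LW}. Angulo \cite{A} recently recorded it as an open problem, and carried it out for $LA$-groups (the case of a one-point base) whose anchor has constant rank.

In this paper \emph{we prove, for every $n$, that the bialgebroid conditions, the commutativity of the homological fields, and the existence of a local $n$-fold Lie groupoid are equivalent}. The groupoid is unique and functorial. To our knowledge the integration statement is new already for $n=2$.

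One would like to have the same statement with global groupoids. Over a general base this is excluded by non-integrable Lie algebroids. Two natural forms of the question remain: Lie's third theorem over a point, and the integration of an $LA$-groupoid whose algebroids are integrable. \emph{We show that both fail.} We do not obtain a necessary and sufficient condition for global integrability.

The duality part of our theorem follows rather quickly from Voronov's theorem and his functoriality argument. The main work is in the integration. Its starting point is the equivalence between Lie algebroids and germs of local Lie groupoids, due to Crainic and Fernandes \cite{CF} and Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS}. We need it for supermanifolds, and include a proof. Differentiation by odd curves is \v{S}evera's idea \cite{Se}. The passage from multiplicative homological fields to infinitesimal ones is due to Mehta \cite{Me}, and the use of homogeneity to integrate linear structures is taken from \cite{BCH}. The counterexamples rest on incommensurable periods, as does the example of Almeida and Molino \cite{AM}.

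Sections~\ref{sec.alg} and~\ref{sec.gpd} describe the infinitesimal and the local objects. Section~\ref{sec.main} contains the statements. The duality conditions are analyzed in Section~\ref{sec.dual}, and the local integration is carried out in Section~\ref{sec.int}. Section~\ref{sec.global} gives the counterexamples. In Section~\ref{sec.appl} we integrate Drinfeld doubles.

\subsection*{Terminology and notation}
`Manifold' means a supermanifold with Hausdorff paracompact body, and formulas with points refer to the functor of points. In Sections~\ref{sec.global} and~\ref{sec.appl} the algebroids and groupoids under study are ordinary, i.e., purely even. Parity reversion is denoted by $\Pi$. For a submersion $p\colon R\to Z$, we write $T^pR=\ker Tp$ and equip $\Pi T^pR$ with the fiberwise de Rham field. Global Lie groupoids have Hausdorff bases and source fibers, but their arrow spaces may be non-Hausdorff. The double source map of a double Lie groupoid is required to be a submersion, but need not be surjective.

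\section{Multiple Lie algebroids: some background}\label{sec.alg}

\subsection{Weights and parity reversions}
An \emph{$n$-fold vector bundle} $E\to M$ has local coordinates with weights in $\{0,1\}^n$. Those of weight zero are coordinates on $M$, and the transition functions are polynomial in the others and preserve weights. Let $\Delta_r$ be the Euler field of the $r$-th weight, $E\to E_r$ the $r$-th vector bundle structure, and $\mathbf e_r$ the $r$-th unit vector of $\Z^n$.

An \emph{$n$-fold Lie antialgebroid} is an $n$-fold vector bundle with odd vector fields $Q_r$ of weights $\mathbf e_r$ such that $[Q_r,Q_s]=0$ for all $r,s$. Morphisms preserve the weights and relate the $Q_r$. For $n=1$, the functor $\Pi$ identifies this category with that of Lie algebroids.

We often encode a vector field $W$ of given parity by the family of maps $\id+\e W$. Here $\e$ is the coordinate on $\R^{0|1}$ if $W$ is odd, and the product of the coordinates on $\R^{0|2}$ if $W$ is even. If $W$ has weight zero in direction $r$, the partial parity reversion $\Pi_r$ can be applied to this family. This gives a bijection between such fields on $E$ and on $\Pi_rE$, which preserves weights and commutators. We call it the \emph{transfer}.

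The isomorphism $\Pi_s\Pi_r\cong\Pi_r\Pi_s$ of \cite[Proposition 1]{V} changes the sign of the coordinates having weight one in both directions. A composite of such isomorphisms therefore multiplies a coordinate by the sign of the induced permutation of its directions. So all orders of reversion are coherently identified with $\Pi^nE=\Pi_n\cdots\Pi_1E$.

\begin{definition}
A \textbf{multilinear Lie structure} on $E$ is a Lie algebroid structure on each bundle $E\to E_r$ whose homological field on $\Pi_rE$ has weight $\mathbf e_r$.
\end{definition}

For $n=2$ this is Mackenzie's Condition I, see \cite[\S4.1]{V}. By transfer we obtain homological fields $Q_1,\dots,Q_n$ on $\Pi^nE$. They need not commute.

\subsection{Duals}\label{sec.duals}
Let $E^{*r}$ be the dual of $E\to E_r$. For $r\ne s$, the manifold $E$ is a double vector bundle with sides $E_r$ and $E_s$; call its core $K_{rs}$. Given a multilinear Lie structure, $E^{*r}$ and $E^{*s}$ are Lie algebroids in duality over $K_{rs}^*$, see \cite[\S4.3]{V}.

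There is also a structure on a single dual. Take $r=n$ for definiteness. The manifold $E^{*n}$ is an $n$-fold vector bundle, in which the coordinate dual to one of weight $(w,1)$ has weight $((1,\dots,1)-w,1)$. The pairing $E\times_{E_n}E^{*n}\to\R$ has weight one in each of the first $n-1$ directions. Reversing parity in these directions gives a nondegenerate pairing, of parity $n-1$, between
\[
A=\Pi_{n-1}\cdots\Pi_1E\quad\text{and}\quad A'=\Pi_{n-1}\cdots\Pi_1E^{*n}.
\]
Thus $A'$ is $A^*$ or $\Pi A^*$. The field $Q_n$ makes $A$ a Lie algebroid, so $A'$ has a Lie--Poisson or Lie--Schouten bracket. Each $Q_s$ with $s<n$ transfers to a linear field on $A$. We denote by $Q_s^*$ its contragredient on $A'$, defined by invariance of the pairing.

Following \cite[\S6.3]{V}, an \textbf{$m$-fold Lie bialgebroid} is an $m$-fold vector bundle whose complete parity reversion is an $m$-fold Lie antialgebroid with a Poisson bracket of parity $m$ and weight $(-1,\dots,-1)$, such that all the homological fields are derivations of the bracket.

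\section{Local multiple Lie groupoids}\label{sec.gpd}

\subsection{Germs}
We define categories $\cA_m$ for $m\ge0$. An object is an $m$-fold Lie antialgebroid $F\to X$ together with a closed submanifold $M\subset X$, called its \emph{center}. A morphism is a germ along $M$ of a map of total spaces that takes center to center and relates all $\Delta_r$ and $Q_r$. In particular, $\cA_0$ is the category of germs of manifolds along closed submanifolds.

Two standard facts will be used throughout. First, compatible germs at the points of $M$ glue to a germ along $M$, by paracompactness. Second, a germ that is homogeneous for all $\Delta_r$ is polynomial in the fiber coordinates, by Euler's theorem. Homogeneous germs of maps and vector fields therefore extend uniquely to the whole fibers over a neighborhood of $M$ in $X$.

A \emph{retraction} is a morphism that has a right inverse and induces an isomorphism of centers. It is a submersion near the center.

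\begin{lemma}\label{lem.pull}
Let $p\colon F\to F'$ be a retraction in $\cA_m$ with right inverse $\sigma$. Near each point of the center there are homogeneous coordinates $(y,z)$ on $F$ such that the $y$ are pulled back from $F'$ and $\sigma^*z=0$. Pullbacks of $p$ exist in $\cA_m$ and are the fiber products of total spaces.
\end{lemma}

\begin{proof}
Let $v$ run over homogeneous coordinates on $F$. The functions $v-(\sigma p)^*v$ are homogeneous, and their differentials together with the $dy$ span the cotangent space. Choose the $z$ among them. The fiber product with $F''\to F'$ has homogeneous coordinates $(y'',z)$, where $y''$ are those of $F''$. The fields $(Q_r,Q_r'')$ are tangent to it.
\end{proof}

Let $\Gpd(\cA_m)$ be the category of groupoid objects in $\cA_m$ whose source map is a retraction. All structure maps then induce isomorphisms of centers, so such a groupoid has a center. Pullbacks of retractions in $\Gpd(\cA_m)$ exist and are computed separately on arrows and objects. Hence the construction can be iterated.

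\begin{definition}
A \textbf{local $n$-fold Lie groupoid} over $M$ is an object of $\Gpd^n(\cA_0)$ whose ultimate base is $M$, with center $M$.
\end{definition}

Explicitly, this is an $n$-dimensional cube of manifolds containing $M$, with $M$ at the last vertex. The edges carry groupoid structures, and the structure maps in each direction are morphisms for the other directions. All maps and identities are taken near $M$. A global $n$-fold Lie groupoid determines a local one.

\subsection{Differentiation}\label{sec.diff}
Let $G\toto Y$ be in $\Gpd(\cA_0)$, with source $s$, target $t$ and unit $1$. Let $\cL G$ be the manifold of curves $\gamma\colon\R^{0|1}\to G$ with $1_{s\gamma(\e)}=\gamma(0)$. It is the vector bundle $\Pi(T^sG|_Y)$; call its Euler field $\Delta_0$. The formula
\begin{equation}\label{eq.shift}
(\delta\cdot\gamma)(\e)=\gamma(\e+\delta)\,\gamma(\delta)^{-1}
\end{equation}
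defines an action of the group $\R^{0|1}$. Its generator $Q_0$ is a homological field of weight one. The Maurer--Cartan map
\[
\theta\colon\Pi T^sG\to\cL G,\qquad\theta(\gamma)(\e)=\gamma(\e)\,\gamma(0)^{-1},
\]
covers $t$ and is an isomorphism on fibers. It intertwines the shift of $\e$ with \eqref{eq.shift}, so it relates the de Rham field to $Q_0$. This property determines $Q_0$, and shows that $\cL G$ is the antialgebroid of right-invariant vector fields.

A field $W$ on $G$ is \emph{multiplicative} if $\id+\e W$ is a family of groupoid morphisms. In that case
\[
\cL(\id+\e W)=\id+\e W',
\]
where $W'$ commutes with $\Delta_0$ and $Q_0$. The field $W'$ is the restriction of the natural lift of $W$ to $\Pi TG$, so $W\mapsto W'$ preserves commutators.

If $G$ is in $\Gpd(\cA_m)$, its fields $\Delta_r,Q_r$ are multiplicative. In the coordinates of Lemma~\ref{lem.pull} for $s$, a point of $\cL G$ is a curve $(y,\e\zeta)$. So $\cL G$ is an $(m+1)$-fold vector bundle with coordinates $(y,\zeta)$, and $Q_0,Q_1',\dots,Q_m'$ make it an antialgebroid. We have obtained functors
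\[
\cL\colon\Gpd(\cA_m)\to\cA_{m+1}.
\]

Applying them in turn to a local $n$-fold Lie groupoid $G$ gives an $n$-fold Lie antialgebroid $\cL^nG$. Let $\kappa_r=1_r\circ s_r$ be the commuting idempotents on the top manifold of $G$, also denoted by $G$. Then
\[
\cL^nG=\{\gamma\colon\R^{0|n}\to G\mid\kappa_r\gamma=\gamma|_{\e_r=0}\text{ for all }r\},
\]
and $Q_r$ is given by \eqref{eq.shift} in the variable $\e_r$, using the $r$-th multiplication. In particular, the order of differentiation does not matter.

For $I\subset\{1,\dots,n\}$, the operators $\prod_{r\in I}(1-\kappa_r^*)\prod_{r\notin I}\kappa_r^*$ are projections on functions, and their sum is the identity. Thus there are coordinates on $G$, divided into groups $z_I$, such that $\kappa_r^*z_I$ is $0$ for $r\in I$ and $z_I$ for $r\notin I$. The points of $\cL^nG$ are the maps
\begin{equation}\label{eq.coord}
z_I=\e_I\zeta_I,\qquad\e_I=\prod_{r\in I}\e_r,
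\end{equation}
and the $\zeta_I$ are homogeneous coordinates on $\cL^nG$.

\begin{remark}\label{rem.classical}
Mackenzie differentiates without reversing parity, and carries the algebroid structures already obtained along by tangent prolongation. This gives the bundle $E$ with $\Pi^nE=\cL^nG$. Indeed, if a groupoid is linear in direction $r$, then $\Pi_r$ commutes with $\Pi T$ and with the fiber products involved, and takes $\theta$ to $\theta$. Hence $\cL\Pi_r\cong\Pi_r\cL$, compatibly with $Q_0$. Moreover, tangent prolongation of an algebroid is given by the lift of its homological field \cite[Proposition 3]{V}. For $n=2$ this comparison is in \cite[\S4.2]{Me}.
\end{remark}

\section{Main statement}\label{sec.main}

\begin{theorem}[Characterization of multiple Lie algebroids]\label{thm.main}
For an $n$-fold vector bundle $E\to M$ with a multilinear Lie structure, the following are equivalent.
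\begin{enumerate}
\item[(i)] For all $r<s$, the pair $(E^{*r},E^{*s})$ is a Lie bialgebroid over $K_{rs}^*$.
\item[(ii)] For one, and then for every, $r$, the structures of \S\ref{sec.duals} make $E^{*r}$ an $(n-1)$-fold Lie bialgebroid.
\item[(iii)] The fields $Q_1,\dots,Q_n$ on $\Pi^nE$ commute.
\item[(iv)] There is a local $n$-fold Lie groupoid $G$ over $M$ and an isomorphism $\Pi^nE\cong\cL^nG$ preserving all the weights and fields $Q_r$.
\end{enumerate}
\end{theorem}

For $n=2$, the equivalence of (i) and (iii) is Voronov's theorem. When the conditions hold, $E$ is an \emph{$n$-fold Lie algebroid}. The correspondence in (iv) is as precise as it can be.

\begin{theorem}\label{thm.equiv}
Differentiation is an equivalence from the category of local $n$-fold Lie groupoids to the category of $n$-fold Lie algebroids, with varying bases. It restricts to an equivalence between the purely even objects.
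\end{theorem}

\begin{theorem}\label{thm.no}
\textup{(a)} There is a double Lie algebroid over a point, with sides of dimensions $6$ and $10$ and a one-dimensional core, that is not the double Lie algebroid of any double Lie groupoid. It comes from an $LA$-group, which is therefore not integrable.

\textup{(b)} There is an $LA$-groupoid $\Omega\toto B$ over a Hausdorff source-connected Lie groupoid $G\toto M$ such that the Lie algebroids $\Omega\to G$ and $B\to M$ are integrable, but $\Omega$ is not the $LA$-groupoid of any double Lie groupoid.
\end{theorem}

\section{Analysis of the duality conditions}\label{sec.dual}

\subsection{Conditions (i) and (iii)}
We use Voronov's theorem in the following form \cite[Theorem 1 and \S4.3]{V}. For a double vector bundle $D$ of supermanifolds with a multilinear Lie structure, the two duals form a Lie bialgebroid if and only if the two homological fields on $\Pi^2D$ commute.

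Apply this to $E$ with the directions $r$ and $s$. The two fields on $\Pi_s\Pi_rE$ have weight zero in all other directions, and their transfers to $\Pi^nE$ are $Q_r$ and $Q_s$. Transfer is injective and preserves commutators. So $(E^{*r},E^{*s})$ is a Lie bialgebroid exactly when $[Q_r,Q_s]=0$.

\subsection{Conditions (ii) and (iii)}
Take $r=n$ and use the notation of \S\ref{sec.duals}. Taking contragredients of linear fields is injective and preserves commutators. For $s<n$, it takes $\Delta_s$ on $A$ to $\Delta_s-\Delta_n$ on $A'$. Since $Q_s^*$ is linear, it follows that $Q_s^*$ has weight $\mathbf e_s$. It also follows that $[Q_s^*,Q_{s'}^*]=0$ if and only if $[Q_s,Q_{s'}]=0$.

A family of vector bundle automorphisms of $A$ preserves $Q_n$ if and only if the contragredient family preserves the bracket on $A'$. For $\id+\e\Delta_s$, this shows that the bracket is invariant under $\Delta_s-\Delta_n$. Its weight is $-1$ in direction $n$, hence in every direction. For $\id+\e Q_s$, it shows that $[Q_s,Q_n]=0$ if and only if $Q_s^*$ is a derivation of the bracket. Thus (ii) for $r=n$ is equivalent to (iii). The same argument applies to every $r$.

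\section{Local integration}\label{sec.int}

\subsection{A consequence of the Frobenius theorem}
Let $F\to Y$ be in $\cA_1$. By a \emph{Maurer--Cartan structure} over $F$ we mean the following data: a germ $G$, retractions $s,t\colon G\to Y$ with a common right inverse $1$, and a morphism of antialgebroids $\theta\colon\Pi T^sG\to F$ that covers $t$ and is an isomorphism on fibers. A local groupoid has such a structure over $\cL G$.

\begin{lemma}\label{lem.frob}
Let $p\colon R\to Z$ be a retraction in $\cA_0$ with right inverse $\sigma$. Let $\alpha\colon\Pi T^pR\to F$ be a morphism of antialgebroids covering $\alpha_0\colon R\to Y$, and let $g\colon Z\to G$ satisfy $tg=\alpha_0\sigma$. There is exactly one germ $f\colon R\to G$ with
\[
f\sigma=g,\qquad sf=sgp,\qquad\theta\circ\Pi Tf=\alpha\ \text{ on }\Pi T^pR.
\]
\end{lemma}

\begin{proof}
The fiber product $\Pi T^pR\times_F\Pi T^sG$ has the form $\Pi\mathcal D$, where $\mathcal D$ is a vector bundle over $R\times_YG$. The de Rham field of $R\times G$ is tangent to it, since $\alpha$ and $\theta$ are morphisms. This means that $\mathcal D$ is an involutive subbundle of $T(R\times_YG)$. It projects isomorphically on fibers to $T^pR$, so it is a flat connection along the fibers of $p$.

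The conditions on $f$ say that its graph is a horizontal section with prescribed value along $\sigma(Z)$. By the Frobenius theorem, which holds for supermanifolds, there is a unique such section near each point of the center. These germs glue.
\end{proof}

\subsection{One direction}

\begin{proposition}\label{prop.one}
The functor $\cL\colon\Gpd(\cA_0)\to\cA_1$ is an equivalence.
\end{proposition}

\begin{proof}
\emph{Morphisms.} Let $f\colon\cL G_1\to\cL G_2$ cover $f_0$. A morphism $\Phi$ with $\cL\Phi=f$ must satisfy
\[
\Phi\circ1=1\circ f_0,\qquad s\Phi=f_0s,\qquad\theta_2\circ\Pi T\Phi=f\circ\theta_1.
\]
By Lemma~\ref{lem.frob}, exactly one germ $\Phi$ does so. Now apply the lemma on the manifold of composable pairs, with $p(g,h)=h$. Both $\Phi(gh)$ and $\Phi(g)\Phi(h)$ solve the problem with $\alpha=f\circ\theta_1\circ\mathrm{pr}_1$ and value $\Phi(h)$ at $g=1_{t(h)}$. Hence $\Phi$ is a groupoid morphism. Thus $\cL$ is fully faithful.

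\emph{Construction of a Maurer--Cartan structure.} Let $(F,Q)$ be given, and let $q\colon A=\Pi F\to Y$ be the corresponding algebroid, with anchor $\rho$. Choose a \emph{spray}: an even field $V$ of weight one on $A$ whose integral curves $a(\tau)$ satisfy $\dot y(\tau)=\rho(a(\tau))$, where $y(\tau)=q(a(\tau))$. Sprays exist locally and are glued by a partition of unity. For $a=a(0)$ near the zero section, $a(\tau)$ is defined for $0\le\tau\le1$.

We claim that, for $a$ near the zero section, there is a unique morphism of antialgebroids
\[
\Psi\colon\Pi T^qA\times\Pi T[0,1]\to F
\]
whose component along $\p_\tau$ is $a(\tau)$ and whose component along $T^qA$ vanishes at $\tau=0$.

It suffices to prove this near a point of the zero section, where the curves stay in one chart $(y,\xi)$ of $F$. Write
\[
\Psi^*y=y(\tau),\qquad\Psi^*\xi=b(\tau)+d\tau\,a(\tau),
\]
where $b(\tau)$ is a $1$-form along the fibers of $q$ and $b(0)=0$. Put $d=d_q+d\tau\,\p_\tau$ and $\cK=d\Psi^*-\Psi^*Q$. Let $\iota$ be the contraction with $\p_\tau$. The spray condition gives $\iota\cK(y)=0$. The condition $\iota\cK(\xi)=0$ reads
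\begin{equation}\label{eq.ode}
\p_\tau b=d_qa(\tau)+\iota\Psi^*(Q\xi).
\end{equation}
The last term is bilinear in $a(\tau)$ and $b$. So \eqref{eq.ode} is an inhomogeneous linear differential equation, and it determines $b$ uniquely.

We check that $\cK=0$ for this $b$. Let $u^i$ run over all the coordinates $y,\xi$. From $d^2=0$ and $Q^2=0$ we get $d\cK+\cK Q=0$. Since $\cK$ is a derivation along $\Psi$ and $\iota\cK(u^i)=0$,
\[
\p_\tau\cK(u^i)=\iota d\cK(u^i)=-\iota\cK(Qu^i)
=\sum_j\pm\,\cK(u^j)\,\iota\Psi^*\frac{\p(Qu^i)}{\p u^j}.
\]
This is a homogeneous linear system for the $\cK(u^i)$. They vanish at $\tau=0$, because $y(0)$ is constant on the fibers of $q$, $b(0)=0$, and $Q$ vanishes at $\xi=0$. Hence $\cK=0$, and the claim follows.

Let $G$ be the germ of $A$ along the center. Put $s=q$ and $t(a)=y(1)$, let $1$ be the zero section, and let $\theta$ be the restriction of $\Psi$ to $\tau=1$. At $a=0$, equation \eqref{eq.ode} becomes $\p_\tau b=d_qa(0)$. So $\theta$ is the identity along the zero section, and we have a Maurer--Cartan structure.

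\emph{Multiplication.} On $G\times_{s,t}G$, apply Lemma~\ref{lem.frob} with $p(g,h)=h$, $\alpha=\theta\circ\mathrm{pr}_1$ and initial value $h$ at $g=1_{t(h)}$. We obtain a product $gh$ such that
\[
1_{t(h)}h=h,\qquad s(gh)=s(h),\qquad t(gh)=t(g),
\]
and right multiplications preserve $\theta$.

The maps $g\mapsto g1_{s(g)}$ and $g\mapsto g$ both preserve $\theta$ and fix the units, so they coincide by uniqueness. Likewise $(gh)k$ and $g(hk)$ both preserve $\theta$ as functions of $g$, and equal $hk$ at $g=1_{t(h)}$. So the product is associative. The map $(g,h)\mapsto(gh,h)$ to $G\times_{s,s}G$ is a local diffeomorphism and an isomorphism on centers. It is therefore invertible as a germ. This gives left inverses, so $G$ is a groupoid.

Finally, $\theta$ is right-invariant and is the identity along the units. Hence it is the Maurer--Cartan map of $G$. Both $Q$ and the homological field of $\cL G$ are $\theta$-related to the de Rham field, so they are equal.
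\end{proof}

\subsection{The remaining directions}

\begin{lemma}\label{lem.fields}
\textup{(a)} Let $\Phi\colon G_1\to G_2$ be a morphism in $\Gpd(\cA_0)$. Multiplicative fields $W_1,W_2$ are $\Phi$-related if and only if $W_1',W_2'$ are $\cL\Phi$-related. In particular, $W\mapsto W'$ is injective.

\textup{(b)} Every odd field on $\cL G$ commuting with $\Delta_0$ and $Q_0$ equals $W'$ for an odd multiplicative field $W$.
\end{lemma}

\begin{proof}
Regard $\R^{0|k}$ as a groupoid with unit arrows only and center $\{0\}$. For (a), apply the faithfulness of $\cL$ to the two morphisms
\[
\Phi\circ(\id+\e W_1),\quad(\id+\e W_2)\circ(\Phi\times\id)\colon\ G_1\times\R^{0|k}\to G_2.
\]
For (b), a field $U$ as in the statement gives a morphism $\id+\e U\colon\cL G\times\R^{0|1}\to\cL G$. It integrates to a morphism $G\times\R^{0|1}\to G$. By faithfulness the latter is the identity at $\e=0$, so it has the form $\id+\e W$.
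\end{proof}

\begin{proposition}\label{prop.step}
For every $m$, the functor $\cL\colon\Gpd(\cA_m)\to\cA_{m+1}$ is an equivalence.
\end{proposition}

\begin{proof}
Full faithfulness follows from Proposition~\ref{prop.one} and Lemma~\ref{lem.fields}(a), applied to the fields $\Delta_r$ and $Q_r$.

Let $F$ be in $\cA_{m+1}$, with directions $0,1,\dots,m$, and put $A=\Pi_0F$. Choose the spray $V$ on $A$ to have weight zero in the directions $1,\dots,m$. To do so, take in each homogeneous chart the spray annihilating the fiber coordinates of direction $0$. It has the required weight because $Q_0$ has weight $\mathbf e_0$. Then glue by a partition of unity on the ultimate base of $F$.

Let $G$ be the groupoid constructed from $(A,Q_0,V)$ in Proposition~\ref{prop.one}. As the germ of $A$, it carries the $m$-fold vector bundle structure with Euler fields $\Delta_1,\dots,\Delta_m$. The construction involves no further choices, so it commutes with families of automorphisms of $(A,Q_0,V)$. Since $\id+\e\Delta_r$ is such a family, $\Delta_r$ is multiplicative. As $\Delta_r$ is linear on $A$, the field $\Delta_r'$ on $\cL G=F$ is the original Euler field.

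For $r\ge1$, the field $Q_r$ commutes with $\Delta_0$ and $Q_0$. By Lemma~\ref{lem.fields}(b), $Q_r=W_r'$ for an odd multiplicative field $W_r$. The map $W\mapsto W'$ is injective and preserves commutators, so
\[
[W_r,W_s]=0,\qquad[\Delta_s,W_r]=\delta_{rs}W_r\qquad(1\le r,s\le m).
\]
Being homogeneous, the $W_r$ extend to the whole fibers over a neighborhood of the center. They make $G$ an object of $\cA_m$. All structure maps relate the fields $\Delta_r$ and $W_r$. By Lemma~\ref{lem.pull}, $G$ is in $\Gpd(\cA_m)$, and $\cL G=F$.
\end{proof}

\subsection{Conclusion of the proof}
The equivalences of Proposition~\ref{prop.step} preserve centers. Hence they preserve and reflect retractions. Like all equivalences, they preserve pullbacks. They therefore induce equivalences on groupoid objects, and we obtain a chain of equivalences
\[
\Gpd^n(\cA_0)\to\Gpd^{n-1}(\cA_1)\to\dots\to\Gpd(\cA_{n-1})\to\cA_n.
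\]
Each step preserves the ultimate base. Restrict to the objects whose ultimate base equals the center. On the left we get local $n$-fold Lie groupoids. On the right we get $n$-fold Lie antialgebroids with all their morphisms, since a homogeneous germ along the whole base extends to the whole bundle.

By \eqref{eq.coord}, $G$ is purely even if and only if every $\zeta_I$ has parity $|I|$, that is, if and only if $E$ is purely even. This proves Theorem~\ref{thm.equiv}. It also gives the equivalence of (iii) and (iv), completing the proof of Theorem~\ref{thm.main}. \qed

\section{Obstructions to global integration}\label{sec.global}

We describe an $LA$-groupoid by its parity reversion, a groupoid with a multiplicative homological field of weight one \cite{Me}.

\subsection{Periods}
Let $c$ be a $2$-cocycle on a Lie algebroid $\Omega_0$. The central extension $\Omega=\Omega_0\oplus\R$ is obtained by adjoining to $\Pi\Omega_0$ an odd coordinate $\vartheta$ with $Q\vartheta=c$. A \emph{period at $g$} is a number $\int_{S^2}f^*c$, where $f\colon TS^2\to\Omega_0$ is a morphism taking the base point to $g$. The following is the familiar monodromy obstruction, cf.\ \cite{CF}.

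\begin{lemma}\label{lem.period}
Let $\Phi$ be a morphism from $\Omega$ to the algebroid of a Lie groupoid. For $a\in\R$, write $\exp_g(a)$ for the exponential of $\Phi(0_g,a)$ in the isotropy group. Then $\exp_g(a)=1$ for every period $a$ at $g$.
\end{lemma}

\begin{proof}
Let $h\colon[0,1]^2\to S^2$ have degree one and map a neighborhood of the boundary to the base point. Write $h^*f^*c=k(x,y)\,dx\wedge dy$, and put
\[
\alpha=-\Bigl(\int_0^yk(x,y')\,dy'\Bigr)dx.
\]
Then $d\alpha=h^*f^*c$. So $\vartheta\mapsto\alpha$ lifts $f\circ Th$ to a morphism $T[0,1]^2\to\Omega$. Its composite with $\Phi$ integrates to a map from the square to a source fiber. This map is constant on three sides. On the side $y=1$ it is a path in the one-parameter subgroup $\exp_g$, ending at $\exp_g(-\int f^*c)$. That endpoint must therefore be the unit.
\end{proof}

\subsection{A multiplicative cocycle}
Let $L=SU(2,1)$, acting on the sphere $S^3$ of null lines in $\mathbb C^{2,1}$. We use the right action. Choose distinct points $o,\infty\in S^3$. Let $P$ be the stabilizer of $o$, with unipotent radical $N'$. Let $N$ be the unipotent radical of the stabilizer of $\infty$. We need these standard facts.
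\begin{itemize}
\item $\fl=\fn\oplus\fp$, with $\dim\fn=3$ and $\dim\fp=5$. The group $N$ is closed and contractible, and $P$ is homotopy equivalent to a circle.
\item $N$ and $N'$ act simply transitively on $S^3\setminus\{\infty\}$ and $S^3\setminus\{o\}$, respectively. So, for the projection $\pi\colon L\to P\backslash L=S^3$, we have $\pi^{-1}(S^3\setminus\{\infty\})=PN\cong P\times N$.
\item The subgroup $SU(2)$ generates $\pi_3(L)\cong\Z$, and $\pi$ maps it diffeomorphically onto $S^3$.
\end{itemize}
In suitable bases $\fp$ is triangular and $\fn$ is strictly triangular. Hence $\tr([x,y]z)$ vanishes on each of them, and $\tr(xy)$ vanishes on $\fn$.

Consider $\Pi TN\times\Pi\fl$, with points $(\nu,d\nu,\eta)$ and homological field $Q\nu=d\nu$, $Q\eta=-\eta^2$. Put
\[
\mu=d\nu\,\nu^{-1},\qquad\eta^\nu=\nu^{-1}(\eta+\mu)\nu,\qquad c=\tr(\mu\eta).
\]
The formula for $\eta^\nu$ is the gauge action of the group $\Pi TN$ on $\Pi\fl$. We have $Q\mu=\mu^2$ and $Q\eta^\nu=-(\eta^\nu)^2$. Also $Qc=\tr(\mu^2\eta)+\tr(\mu\eta^2)$, so
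\begin{equation}\label{eq.Qc}
3\,Qc=\tr(\eta^\nu)^3-\tr\eta^3-\tr\mu^3.
\end{equation}

Let $\Gamma\toto\Pi\fp$ be the restriction of the action groupoid to $\Pi\fp$. It is defined by $\eta,\eta^\nu\in\Pi\fp$. Since $\fl=\fn\oplus\fp$, the second condition determines $d\nu$ in terms of $\nu$ and $\eta$. Thus $\Gamma\cong N\times\Pi\fp$, and $Q$ is tangent to $\Gamma$ and multiplicative.

By \eqref{eq.Qc}, $Qc=0$ on $\Gamma$. The function $c$ is also additive under composition. Indeed, the product of $(\nu_1,\eta)$ and $(\nu_2,\eta^{\nu_1})$ has $\mu=\mu_1+\nu_1\mu_2\nu_1^{-1}$, so its value of $c$ is
\[
\tr(\mu_1\eta)+\tr(\mu_2\,\eta^{\nu_1})-\tr(\mu_2\,\nu_1^{-1}d\nu_1).
\]
The last term vanishes because both factors lie in $\Pi\fn$.

For $\nu_0\in N$, put $U_{\nu_0}=\nu_0P\cap PN$, and write its points as $u=p(u)\nu(u)$. With $\eta=p^{-1}dp$, we have $\eta^\nu=u^{-1}du$, which takes values in $\fp$ along $\nu_0P$. This defines a morphism of antialgebroids $\Pi TU_{\nu_0}\to\Gamma$. The pullback of $c$ is the restriction of the $2$-form
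\[
\beta=\tr(d\nu\,\nu^{-1}\,p^{-1}dp)\quad\text{on }PN.
\]
By \eqref{eq.Qc}, $d\beta=\varphi$ on $PN$, where $\varphi=\frac13\tr(u^{-1}du)^3$ is the Cartan $3$-form of $L$. Put $\lambda=\int_{SU(2)}\varphi\ne0$.

\begin{lemma}\label{lem.sphere}
The integral of $\beta$ over any $2$-sphere in $U_{\nu_0}$ belongs to $\lambda\Z$. If $\nu_0\ne e$, there is a sphere $\Sigma\subset U_{\nu_0}$ with $\int_\Sigma\beta=\lambda$.
\end{lemma}

\begin{proof}
Both $\nu_0P$ and $PN$ have trivial $\pi_2$. So a sphere $\Sigma$ in $U_{\nu_0}$ bounds singular balls $\mathbb B$ in $\nu_0P$ and $\mathbb B'$ in $PN$. The form $\varphi$ vanishes on $\nu_0P$. Therefore
\[
\int_\Sigma\beta=\int_{\mathbb B'}\varphi=\int_{\mathbb B'-\mathbb B}\varphi.
\]
Up to sign, this is $\lambda$ times the degree of $\pi$ on the $3$-sphere $\mathbb B'-\mathbb B$.

If $\nu_0\ne e$, then $\pi(\nu_0)\ne o$, so $\pi$ maps $\nu_0N'$ diffeomorphically onto $S^3\setminus\{o\}$. Take $\mathbb B\subset\nu_0N'$ projecting onto a small ball around $\infty$, and let $\Sigma=\p\mathbb B$. Since $\pi(\mathbb B')$ avoids $\infty$, the degree is $\pm1$. It remains to orient $\Sigma$ suitably.
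\end{proof}

Fix such $\nu_0$ and $\Sigma$, and a base point $u_0\in\Sigma$.

\subsection{Proof of Theorem~\ref{thm.no}(a)}
Define
\begin{equation}\label{eq.Omega}
\Pi\Omega=\Gamma\times\Gamma\times\R^{0|1},\qquad Q\vartheta=c_1+\sqrt2\,c_2,
\end{equation}
where $c_1,c_2$ are the copies of $c$, and $\vartheta$ is added under composition. Since $c$ is closed and additive, $Q$ is homological and multiplicative. So $\Omega\toto\fp\oplus\fp$ is an $LA$-group over $N\times N$. Its double Lie algebroid $D$ has sides $\fn\oplus\fn$ and $\fp\oplus\fp$, and core $\R$.

Let $g=(\nu(u_0),\nu(u_0))$. Use the sphere $\Sigma$ in one factor and the constant map in the other. We find that $\lambda$ and $\sqrt2\lambda$ are both periods at $g$.

Suppose that a double Lie groupoid $S$ has double Lie algebroid $D$. Differentiating $S$ in the direction of $\fp\oplus\fp$ gives an $LA$-group $\Omega'\toto\fp\oplus\fp$ over a Lie group $H$. The algebroid $\Omega'\to H$ is integrated by $S$, and $\cL\Pi\Omega'\cong\cL\Pi\Omega$.

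The source fibers of the groupoid $\Omega$ are $N\times N\times\R$, which is simply connected. By Lie's second theorem \cite{MX}, the identification of the Lie algebroids of the groupoids $\Omega$ and $\Omega'$ integrates to a unique groupoid morphism $\Phi\colon\Omega\to\Omega'$. It is a local diffeomorphism. By uniqueness it commutes with the homotheties. Hence it is a vector bundle map and an isomorphism on fibers.

By Remark~\ref{rem.classical} and Lemma~\ref{lem.fields}(a), $\Phi^\Pi$ relates the homological fields over a neighborhood of the identity of $N\times N$. If it relates them over open sets $U$ and $U'$, it does so over $UU'$. Indeed, multiplication in $\Pi\Omega$ is a submersion, surjective on fibers, and both fields are multiplicative. Since $N\times N$ is connected, $\Phi$ is a morphism of Lie algebroids from $\Omega\to N\times N$ to $\Omega'\to H$.

By Lemma~\ref{lem.period}, the one-parameter subgroup $\exp_g$ in $S$ is trivial on the dense subgroup $\lambda\Z+\sqrt2\lambda\Z$. Its derivative $\Phi(0_g,1)$ is nonzero, which is a contradiction. \qed

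\subsection{Proof of Theorem~\ref{thm.no}(b)}
The idea is to place the two periods over different parts of the base. The Lie algebroid will never see both near one point, but the groupoid multiplication will bring them together.

\emph{An $LA$-groupoid over $L\times L$.} Consider $L\times\Gamma$ with $Qx=x\eta$, where $(x,\nu,\eta)$ is an arrow from $(x,\eta)$ to $(x\nu,\eta^\nu)$. It is the parity reversion of an $LA$-groupoid over the action groupoid $L\times N\toto L$. The side algebroid is the foliation of $L$ by the cosets $xP$. The top algebroid is the foliation $\mathcal F$ of $L\times N$ whose leaf through $(x,\nu)$ is a component of
\[
\{(xp,\nu')\mid p\in P,\ p\nu'\in\nu P\}\cong U_\nu.
\]
On this leaf $c$ is the form $\beta$. Take two copies and extend as in \eqref{eq.Omega}. We shall restrict the result to an open subgroupoid of $(L\times N)^2$.

\emph{The base.} Choose a compact set $C_0\subset L$ containing the paths $p(u)\exp(\tau\log\nu(u))$, for $u\in\Sigma$ and $0\le\tau\le1$. Put $z_0=p(u_0)$ and choose $z_1\in z_0N\setminus C_0$. Let $C_1$ be the union of $C_0$ and a path from $z_0$ to $z_1$ in $z_0N$. Since $z_0N\cap z_1P=\{z_1\}$, the point $z_1$ is isolated in $C_1\cap z_1P$. Let $C$ be a compact neighborhood of $C_1$.

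Choose a closed ball $V_P$ around $e$ in $P$ so small that $z_1V_P\subset\operatorname{int}C$, $z_1V_P\cap C_1=\{z_1\}$, and
\begin{equation}\label{eq.small}
p^{-1}\nu\in NP\quad\text{for all }p\in V_P^{-1}V_P,\ \nu\in N\cap C^{-1}C.
\end{equation}
This is possible because $N\cap C^{-1}C$ is compact and $NP$ is open. Next choose a closed ball $V_N$ around $e$ in $N$ so small that $z_1V_NV_P\subset\operatorname{int}C$ and $z_1V_N\,\p V_P$ misses $C_1$. Put
\[
\cW=\operatorname{int}C\setminus z_1V_N\,\p V_P,\qquad
O=z_1(\operatorname{int}V_N)(\operatorname{int}V_P),
\]
\[
M=(\cW\times O)\cup(O\times\cW).
\]
Then $\cW$ is open and contains $C_1$ and $O$. The set $O$ is a union of leaves of the $P$-foliation of $\cW$, namely the balls $z_1\nu\operatorname{int}V_P$ with $\nu\in\operatorname{int}V_N$.

Restrict $(L\times N)^2$ to $M$, and let $G\toto M$ be the open subgroupoid formed by the identity components of the source fibers. Let $\Omega\toto B$ be the restriction of our $LA$-groupoid to $G$. The algebroid $B$ is a foliation, so it is integrable.

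\emph{Integrability of $\Omega\to G$.} This algebroid is the central extension of a foliation by $c_1+\sqrt2\,c_2$. Its monodromy groups are the groups of periods. By \cite{CF}, it is integrable if these groups are locally uniformly discrete.

Take a sphere in the leaf through an arrow with source in $\cW\times O$. Let $(x,\nu)$ be the second component of this arrow; then $\nu\in C^{-1}C$. The second component of the sphere lies in a leaf of $\mathcal F$, over the ball in $O$ that is the $P$-leaf of $x$. By \eqref{eq.small}, the set $\{(xp,\nu')\mid p\nu'\in\nu P\}$ is a graph over this whole ball. The graph is contractible, so $c_2$ has integral zero over the sphere. By Lemma~\ref{lem.sphere}, the period lies in $\lambda\Z$.

In the same way, all periods at arrows with source in $O\times\cW$ lie in $\sqrt2\lambda\Z$. These two open sets of arrows cover $G$. Hence $\Omega\to G$ is integrable.

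\emph{Non-integrability of the $LA$-groupoid.} Suppose that a double Lie groupoid $S$ has $LA$-groupoid $\Omega$. For $g\in G$, let $\Lambda_g\subset\R$ be the kernel of $\exp_g$ in $S\toto G$. It is a discrete subgroup.

The other multiplication of $S$ is a morphism of Lie groupoids, and its derivative is the multiplication of $\Omega$. So, for composable $g,h$,
\[
\exp_{gh}(a+b)=\exp_g(a)\cdot\exp_h(b).
\]
Setting $a=0$ or $b=0$ and cancelling gives $\Lambda_{gh}=\Lambda_g=\Lambda_h$. Thus $\Lambda_g$ depends only on the $G$-orbit of the source of $g$.

By the choice of $C_0$, the sphere $u\mapsto\bigl((p(u),\nu(u)),(z_1,e)\bigr)$, $u\in\Sigma$, lies in $G$. It is contained in a leaf and has period $\lambda$. By Lemma~\ref{lem.period}, $\lambda$ belongs to the group $\Lambda$ of the orbit of $(z_0,z_1)$. Interchanging the factors, $\sqrt2\lambda$ belongs to the group of the orbit of $(z_1,z_0)$. The path from $z_0$ to $z_1$ in $C_1$ shows that both points lie in the orbit of $(z_1,z_1)$. So one discrete group contains $\lambda$ and $\sqrt2\lambda$, which is impossible. \qed

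\section{Application to Drinfeld doubles}\label{sec.appl}

We first recall the cotangent double, due to Roytenberg \cite{R} for $n=1$; for general $n$ see \cite[\S9]{GR}. Let $E$ be an $n$-fold Lie bialgebroid and $F=\Pi^nE$. Give the momentum conjugate to a coordinate of weight $w$ the weight $((1,\dots,1)-w,1)$, and shift its parity by $n+1$. The cotangent bundle of $F$ becomes an $(n+1)$-fold vector bundle with a symplectic form of weight $(1,\dots,1)$.

The fields $Q_r$ correspond to Hamiltonians $H_1,\dots,H_n$ linear in the momenta, and the bracket to a quadratic Hamiltonian $H_{n+1}$. The bialgebroid axioms are the equations $\{H_i,H_j\}=0$. The Hamiltonian fields are odd and have weights $\mathbf e_i$. They therefore define an $(n+1)$-fold Lie algebroid with an invariant symplectic form. This is the \emph{double} of $E$ in the general principle of \cite[\S6.3]{V}.

A form on a local multiple groupoid is \emph{multiplicative} if it satisfies $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$ for each multiplication $m$ of the top manifold.

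\begin{corollary}
The double of every $n$-fold Lie bialgebroid integrates to a local $(n+1)$-fold Lie groupoid with a multiplicative symplectic form. In particular, every Lie bialgebroid has a local symplectic double groupoid.
\end{corollary}

\begin{proof}
Put $k=n+1$. Let $G$ be the local $k$-fold groupoid given by Theorem~\ref{thm.equiv}, and let $\hat\omega$ be the symplectic form on $\cL^kG$.

The manifold $\Pi TG$ is a local $k$-fold groupoid, and $\cL^k\Pi TG=\Pi T\cL^kG$, since both are the same space of maps from $\R^{0|k}\times\R^{0|1}$ to $G$. A multiplicative form is a morphism from $\Pi TG$ to the $k$-fold groupoid $\R^{1|1}$, in which all multiplications are addition and all other vertices are points. So Theorem~\ref{thm.equiv} gives a bijection between multiplicative forms on $G$ and forms of weight $(1,\dots,1)$ on $\cL^kG$ invariant under all $Q_r$.

This bijection substitutes \eqref{eq.coord} into a form and takes the coefficient of $\e_1\cdots\e_k$. It preserves the degree of forms and commutes with $d$ up to sign. Hence $\hat\omega$ comes from a closed multiplicative $2$-form $\omega$.

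At a point of the base, write $\omega=\sum\omega_{IJ}\,dz_I\,dz_J$. Since $\kappa_r^*\omega=0$ for all $r$, the block $\omega_{IJ}$ vanishes unless $I\cup J=\{1,\dots,k\}$. By \eqref{eq.coord}, the value of $\hat\omega$ at the same point is $\sum_I\pm\,\omega_{I,I^c}\,d\zeta_I\,d\zeta_{I^c}$. So the blocks $\omega_{I,I^c}$ are invertible. The matrix $(\omega_{I,J^c})_{I,J}$ is block triangular with respect to inclusion, and these are its diagonal blocks. Thus $\omega$ is nondegenerate near the base.
\end{proof}

\end{document}
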